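\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{princ}[thm]{Principle}
\numberwithin{equation}{section}

\newcommand{\ax}[1]{\textup{\textsf{#1}}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\MM{\mathcal{M}}
\def\Z{\ax{Z}}
\def\RCAo{\ax{RCA}_0^\omega}
\def\ACAo{\ax{ACA}_0^\omega}
\def\ACA{\ax{ACA}_0}
\def\ATR{\ax{ATR}_0}
\def\FIVE{\Pi^1_1\ax{-CA}_0}
\def\FULL{\Sigma^1_\infty\ax{-AC}_0}
\def\QFAC{\ax{QF-AC}^{0,1}}
\def\FINAC{\ax{QF-AC}^{0,1}_{\ax{fin}}}
\def\SIND{\Sigma\ax{-IND}}
\def\BOOT{\ax{BOOT}}
\def\WIT{\ax{WIT}}
\def\PROJ{\ax{PROJ}}
\def\SUP{\ax{SUP}}
\def\open{\ax{open}}
\newcommand{\SEP}[1]{\ax{SEP}_{\mathrm{#1}}}
\def\res{{\upharpoonright}}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}
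\title{How hard is coding?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanders has shown that, given extra induction, the third-order statement \emph{compact metric spaces are separable} implies Feferman's projection principle and countable choice. We determine the exact strength of this statement and which hypotheses of his theorem are necessary. For sequential, limit point, and countable compactness, we obtain an equivalence without extra induction; the second-order consequences are those of $\FIVE$. For open-cover compactness, the extra induction cannot be removed: without it, the statement implies neither axiom and is conservative over Peano arithmetic. These results concern spaces that come with an equivalence relation. If distinct reals must have positive distance, the second-order consequences of the sequential version drop to those of $\ATR$, and neither axiom follows, even given the other one and full second-order arithmetic. We also classify Sanders' supremum principle, which is strictly stronger than second-order arithmetic.
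\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and preliminaries}
\subsection{Aim}
Second-order arithmetic handles a compact metric space through a \emph{code}, that is, a dense sequence together with its distances. The passage from spaces to codes therefore rests on the following statement:
\begin{center}
\emph{every compact metric space is separable.}
\end{center}
Sanders studies this statement in Kohlenbach's higher-order Reverse Mathematics. He proves in \cite[Theorem 2.2]{hard} that, for each of four notions of compactness, it implies Feferman's projection principle $\BOOT$ and the countable choice axiom $\QFAC$.

Our aim is to replace this lower bound by exact values, and to decide whether the two hypotheses behind it are needed. The first is the induction axiom $\SIND$, which Sanders adds to the base theory $\ACAo$. The second is the convention that a space comes with its own equivalence relation, so that many reals may name one point. It turns out that the first hypothesis is needed for exactly one of the four notions of compactness, and that the second is needed for all of them.

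We describe our results in Section \ref{intro} and give definitions in Section \ref{prelim}. The proofs are in Sections \ref{main} and \ref{strict}.

\subsection{Introduction}\label{intro}
We write $\SEP{seq}$, $\SEP{lp}$, $\SEP{cc}$, and $\SEP{oc}$ for the centred statement with sequential, limit point, countable, and open-cover compactness. We write $\SEP{str}$ for the restriction of $\SEP{seq}$ to \emph{strict} spaces, where distinct reals have positive distance. Finally, $\SUP$ is the supremum principle from which Sanders derives second-order arithmetic $\Z_2$ in \cite[Cor.\ 2.17]{hard}. We prove the following, over $\ACAo$ unless stated otherwise.
\begin{enumerate}
\item[(a)] Each of $\SEP{seq}$, $\SEP{lp}$, $\SEP{cc}$, and $\SEP{oc}+\SIND$ is equivalent to $\BOOT+\QFAC$ (Theorem \ref{equiv}).
\item[(b)] By itself, $\SEP{oc}$ implies neither $\BOOT$ nor $\QFAC$ (Theorem \ref{weak}).
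\item[(c)] $\SEP{str}$ does not imply $\BOOT$ over $\Z_2^\omega+\QFAC$, and does not imply $\QFAC$ over $\Z_2^\Omega$, even given full induction (Theorem \ref{indep}).
\item[(d)] $\SUP$ is equivalent to $\QFAC$ plus the closure of sets of reals under projection (Theorem \ref{sup}).
\end{enumerate}
We also identify the second-order consequences of these principles.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
added to $\ACAo$ & second-order consequences & Theorem\\ \hline
$\SEP{oc}$ & those of $\ACA$, for $\Pi^1_2$-sentences & \ref{weak}\\
$\SEP{str}$ & exactly those of $\ATR$ & \ref{atr}\\
$\SEP{seq}$, $\SEP{lp}$, or $\SEP{cc}$ & exactly those of $\FIVE$ & \ref{cons}\\
$\SUP$ & exactly those of $\FULL$ & \ref{cons}
\end{tabular}
\end{center}

As to earlier work, the lower bounds of \cite{hard} have precursors in \cite{lift,note}, and we reuse Sanders' spaces for ours. What we add in (a) is the converse and the removal of induction. Conservation results for $\ACAo$ go back to Hunter \cite{hunter}, and the last two rows of the table follow routinely from (a) and (d) by his method. Sanders and Taranovsky \cite[\S2.2]{ST} use that method to show that higher-order numerical choice is conservative over $\ATR$. The role of choice for metric and pseudometric spaces in $\ax{ZF}$ is studied in \cite{BH,ker}.

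The closest predecessor of our results on strict spaces concerns the principle $\open$ of Normann and Sanders \cite{NS}, which says that open sets of reals have codes. As recalled in \cite[\S2.5]{hard}, they conjectured that $\open$ is weaker than $\BOOT$. Over $\ACAo$ this is now known, since $\ACAo+\open$ is conservative over $\ATR$; see the proof of \cite[Theorem 2.5]{robust} and the references there. Now, $\open$ follows from the special case of $\SEP{str}$ for closed subsets of $[0,1]$. Thus Theorem \ref{atr} extends this conservation result to arbitrary metrics, where no coded ambient space is available. Moreover, (c) shows that the conjecture holds even over $\Z_2^\omega+\QFAC$, where adding $\BOOT$ yields no new second-order theorems (Corollary \ref{opencor}).

\subsection{Preliminaries}\label{prelim}
We refer to \cite{kohl} for the base theory $\RCAo$ and to \cite{simpson} for second-order arithmetic. Each $w\in\N^\N$ is also read as a finite sequence of elements of $\N^\N$, with length $|w|$, entries $w_i$, and initial segments $w\res i$.

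\subsubsection{Metric spaces}
We follow \cite[\S1.3]{hard}. A \emph{metric space} is a non-empty set $M\subset\N^\N$, given by its characteristic function, with a pseudometric $d:M^2\to\R$. Its equality $x=_My$ is $d(x,y)=_\R0$. Subsets of $M$ and functions on $M$ must respect $=_M$.
\begin{defi}
A metric space $(M,d)$ is
\begin{itemize}
\item \emph{sequentially compact} if each sequence has a convergent sub-sequence;
\item \emph{limit point compact} if each subset containing arbitrarily long finite sequences of distinct points has a limit point;
\item \emph{countably compact} if for each sequence $(O_n)_{n\in\N}$ of open sets covering $M$, some $\bigcup_{n\le m}O_n$ covers $M$;
\item \emph{open-cover compact} if for each $\Psi:M\to\R^+$ there is a finite sequence $w$ in $M$ such that the balls $B(w_i,\Psi(w_i))$ cover $M$;
\item \emph{totally bounded} if the previous item holds for constant $\Psi$;
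\item \emph{separable} if some sequence in $M$ is dense;
\item \emph{strict} if $x=_My$ implies $(\forall n)(x(n)=y(n))$.
\end{itemize}
\end{defi}
A sequence is \emph{$\eps$-separated} if its terms have pairwise distances $>\eps$. In \cite[Theorem 2.2]{hard}, $M$ is all of $\N^\N$. This makes no difference for $\SEP{seq}$, $\SEP{lp}$, $\SEP{cc}$, and $\SEP{oc}$, since the reals outside $M$ can be made into names of one fixed point of $M$.

\subsubsection{Some axioms}
The system $\ACAo$ is $\RCAo+(\exists^2)$, where $(\exists^2)$ provides a functional deciding $(\exists n)(f(n)=0)$. It proves that the search operator $\mu$ exists, so formulas with only number quantifiers may be treated as quantifier-free. The system $\Z_2^\omega$ adds, for each $k$, a functional $\ax{S}_k^2$ deciding second-order $\Sigma^1_k$-formulas. The system $\Z_2^\Omega$ is $\RCAo+(\exists^3)$, where $(\exists^3)$ provides a functional deciding $(\exists f)(Y(f)=0)$ from $Y$. In the following axioms, $Y$ is an arbitrary third-order functional and $f,g$ range over $\N^\N$.
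\begin{align*}
\BOOT:&\quad(\exists X\subset\N)(\forall n)[n\in X\leftrightarrow(\exists f)(Y(f,n)=0)],\\
\QFAC:&\quad(\forall n)(\exists f)(Y(f,n)=0)\to(\exists (f_n)_{n\in\N})(\forall n)(Y(f_n,n)=0),\\
\WIT:&\quad(\exists (f_n)_{n\in\N})(\forall n)[(\exists f)(Y(f,n)=0)\to Y(f_n,n)=0],\\
\PROJ:&\quad(\exists Z:\N^\N\to\N)(\forall g)[Z(g)=0\leftrightarrow(\exists f)(Y(g,f)=0)].
\end{align*}
Clearly $\WIT\leftrightarrow[\BOOT+\QFAC]$, and we use this without comment. The axiom $\SIND$ is induction for formulas $(\exists f)(Y(f,n)=0)$. The axiom $\FINAC$ weakens the conclusion of $\QFAC$ to $(\forall k)(\exists w)(\forall n\le k)(Y(w_n,n)=0)$. Over $\ACAo$ we have
\[
(\exists^3)\to\PROJ\to\BOOT\to\SIND\to\FINAC.
\]
Finally, $\FULL$ is $\Z_2$ plus countable choice for all second-order formulas. By a theorem of Feferman and Levy, $\Z_2$ does not prove this scheme; see \cite[\S VII.6]{simpson}.

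\section{Main results}\label{main}
\subsection{Introduction}
We prove the equivalences (a) and (d) in Sections \ref{sepsec} and \ref{supsec}. Section \ref{modsec} provides the tool for building all our models. In Section \ref{ocsec}, we show that the one remaining use of $\SIND$ is unavoidable.

\subsection{Separability and projection}\label{sepsec}
First of all, sequential compactness is the weakest of the four notions, so $\SEP{seq}$ is the strongest of the four principles.
\begin{lem}[$\ACAo$]\label{weakest}
A limit point, countably, or open-cover compact metric space is sequentially compact.
\end{lem}
\begin{proof}
Suppose $(x_n)_{n\in\N}$ has no convergent sub-sequence. For $y\in M$, there is then a least $k=k(y)$ with $d(y,x_n)>2^{-k}$ for all $n\ge k$. Finitely many balls $B(y,2^{-k(y)})$ miss $x_n$ for large $n$, so $M$ is not open-cover compact. The increasing open sets $O_k=\{y:\inf_{n\ge k}d(y,x_n)>0\}$ cover $M$ and $x_k\notin O_k$, so $M$ is not countably compact. The set $\{y:(\exists n)(y=_Mx_n)\}$ has no limit point. It contains the distinct points $x_{n_i}$, where $n_0=0$ and $n_{i+1}=\max(n_i+1,k(x_{n_i}))$, so $M$ is not limit point compact.
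\end{proof}

Secondly, we recall Sanders' spaces, slightly normalised. Put $\rho(0)=0$ and $\rho(n)=2^{-n}$ for $n\ge1$. If $G:\N^\N\to\N$ has a zero, let $M_G$ be $\N^\N$ with the metric
\[
d_G(x,y)=|\rho(G(x))-\rho(G(y))|.
\]
Points with $G(x)\ge1$ are isolated, so a dense sequence attains every positive value of $G$. Call $G$ \emph{tame} if for each $k$, some finite sequence attains all values of $G$ that are at most $k$.
\begin{lem}[$\ACAo$]\label{MG}
The space $M_G$ is limit point compact. If $G$ is tame, then $M_G$ is countably and open-cover compact.
\end{lem}
\begin{proof}
Fix $o$ with $G(o)=0$. If $o$ is not a limit point of $X$, then $G$ has a bound $k$ on $X$, and $X$ does not contain $k+2$ distinct points. For the second part, any ball around $o$ contains all $x$ with $G(x)>k$, for some $k$. By tameness, a finite sequence lists the remaining points up to $=_M$. This gives the required finite sub-coverings.
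\end{proof}

We now have the following theorem. Item (f) is the principle $\open_0$ from \cite[\S2.5]{hard}, where it is shown to imply item (a) given $\SIND$.
\begin{thm}[$\ACAo$]\label{equiv}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\BOOT+\QFAC$.
\item[(b)] $\SEP{seq}$.
\item[(c)] $\SEP{lp}$.
\item[(d)] $\SEP{cc}$.
\item[(e)] $\SEP{oc}+\SIND$.
\item[(f)] Each open set in a sequentially compact metric space is the union of a sequence of \textup{(}possibly empty\textup{)} open balls.
\end{enumerate}
\end{thm}
\begin{proof}
First of all, assume (a) and let $(M,d)$ be sequentially compact. By $\WIT$, there are $w^{k,n}$ such that if $M$ contains a $2^{-k}$-separated sequence of length $n$, then $w^{k,n}$ is one. Let $(x_i)_{i\in\N}$ list all entries of the $w^{k,n}$ that lie in $M$. Suppose this sequence is not dense, say $d(y,x_i)>2^{-k}$ for all $i$. If $w^{k,n}$ is a $2^{-k}$-separated sequence in $M$ of length $n$, then appending $y$ gives one of length $n+1$, so $w^{k,n+1}$ is one too. By quantifier-free induction, this holds for all $n$.

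A closed ball of radius $2^{-k-1}$ contains at most one entry of $w^{k,n+1}$. Hence, given any $n$ points, some $x_i$ has distance $>2^{-k-1}$ from all of them. Recursion on the indices $i$ now yields an infinite $2^{-k-1}$-separated sequence, contradicting compactness. This proves (b). Items (c)--(e) follow by Lemma \ref{weakest} and $\BOOT\to\SIND$. For (f), $\BOOT$ provides the set of $(i,k)$ with $B(x_i,2^{-k})\subset O$, and an open set $O$ is the union of these balls.

\smallskip

Secondly, for the converses, fix $Y$. Put $G(\langle m\rangle*f)=m$ if $m$ is even, or if $m=2n+1$ and $Y(f,n)=0$; put $G=0$ otherwise. A sequence attaining all odd values of $G$ yields $\WIT$ for $Y$. By Lemmas \ref{weakest} and \ref{MG}, each of (b) and (c) provides such a sequence. Given (f), write the open set $\{x:G(x)\text{ is odd}\}$ as a union of balls. As $G$ attains all even values, it is constant on each of these balls. Their centres therefore attain all odd values of $G$.

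\smallskip

Thirdly, for (d) and (e), it suffices by Lemma \ref{MG} to prove that $G$ is tame. Suppose tameness fails for $k$. Let $W$ be the set of finite sequences whose entries have pairwise different $G$-values, all at most $k$. Then $W$ contains the empty sequence, every member extends to a longer member, and all members have length at most $k+1$. This contradicts $\SIND$, which settles (e).

Now assume (d). Any sequence of members of $W$ has a term of maximal length. Hence:
\begin{equation}\label{nolist}
\text{no sequence contains members of $W$ of all lengths that occur in $W$.}
\end{equation}
Give $W$ the metric $\big||w|-|v|\big|$. By \eqref{nolist} this space is not separable, so by (d) it has an open covering $(O_j)_{j\in\N}$ without finite sub-covering. Let $j(w)$ be the least $j$ with $w\in O_j$. Then $j(w)$ depends only on $|w|$ and is unbounded on $W$. Define
\[\textstyle
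H(w)=1+|w|+\sum_{i\le|w|}j(w\res i)\ \text{ for }w\in W,\qquad H(w)=0\ \text{ for }w\notin W.
\]
On $W$, this is an unbounded and strictly increasing function of $|w|$. Moreover, $H$ is tame. Indeed, given $l$, take $w\in W$ with $H(w)>l$; the initial segments of $w$ and one real outside $W$ attain all values of $H$ up to $l$. By Lemma \ref{MG} and a second application of (d), $M_H$ has a dense sequence. The latter attains all positive values of $H$, contradicting \eqref{nolist}.
\end{proof}

The case distinction from \cite[Remark 2.1]{hard} now removes $(\exists^2)$ from the base theory.
\begin{cor}[$\RCAo$]
$\BOOT+\QFAC$ is equivalent to $\ACA+\SEP{seq}$. The same holds for $\SEP{lp}$ and $\SEP{cc}$.
\end{cor}
\begin{proof}
Note that $\BOOT$ implies $\ACA$. By the theorem, we may assume $\neg(\exists^2)$, so that all functionals $\N^\N\to\N$ are sequentially continuous \cite[\S3]{kohl}. Then the eventually zero elements of any metric space are dense in it. Likewise, if $Y(f,n)=0$ has a solution $f$, it has an eventually zero one, so $\ACA$ implies $\WIT$.
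\end{proof}

\subsection{The supremum principle}\label{supsec}
The following is \cite[Principle 2.14]{hard}.
\begin{princ}[$\SUP$]
If $(\N^\N\times\N^\N,d)$ is a sequentially compact metric space and $F$ is a real-valued Lipschitz function on it, then $\lambda x.\sup_yF(x,y)$ and $\lambda x.\inf_yF(x,y)$ exist as functions $\N^\N\to\R$.
\end{princ}
\begin{thm}[$\ACAo$]\label{sup}
$\SUP$ is equivalent to $\PROJ+\QFAC$.
\end{thm}
\begin{proof}
Assume $\PROJ+\QFAC$. If $F$ were unbounded, we could choose points $p_n$ with $|F(p_n)|>n$, and these have no convergent sub-sequence. So $F$ is bounded. By $\PROJ$, we can decide $(\exists y)(F(x,y)>q)$ from $x$ and $q\in\mathbb Q$. This yields the supremum, and the infimum is similar.

Assume $\SUP$. For $Y:\N^\N\times\N^\N\to\{0,1\}$, the metric $|Y(p)-Y(p')|$ gives a space with at most two points, on which $Y$ is Lipschitz. The function $\lambda x.\inf_yY(x,y)$ yields $\PROJ$, and hence $\FINAC$. We finish as in \cite[Theorem 2.4]{hard}. Suppose $\QFAC$ fails for $Y$. Put $L(w)=|w|$ if $Y(w_n,n)=0$ for all $n<|w|$, and $L(w)=0$ otherwise. Then $L$ is unbounded by $\FINAC$, but bounded on every sequence, as there is no choice function. Hence $d((x,y),(x',y'))=|L(y)-L(y')|$ is sequentially compact, while the Lipschitz function $F(x,y)=L(y)$ has no supremum.
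\end{proof}

\subsection{Models and conservation}\label{modsec}
We need models with a prescribed third-order part. Let $(N,R)$ be a model of $\ACA$, where $R$ is its set of functions $N\to N$. A \emph{context} is a finite product of copies of $N$ and $R$. Let $\F$ be a class of maps from contexts to $N$. A map between contexts is \emph{admissible} if its $N$-components are in $\F$ and its $R$-components have the form $u\mapsto\lambda n.F(u,n)$ with $F\in\F$. We call $\F$ \emph{closed} if:
\begin{enumerate}
\item[(F1)] $\F$ contains all maps whose graph is arithmetical, parameters allowed;
\item[(F2)] $\lambda n.F(u,n)\in R$ whenever $F\in\F$ has domain $\Gamma\times N$ and $u\in\Gamma$;
\item[(F3)] $F\circ h\in\F$ whenever $F\in\F$ and $h$ is admissible.
\end{enumerate}
The next lemma plays the role of Hunter's term model \cite{hunter}. Its proof is a standard construction of function spaces, as used for quasi-Borel spaces in \cite{qbs}.
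\begin{lem}\label{types}
If $\F$ is closed, there is a model of $\ACAo$ with second-order part $(N,R)$ whose functionals from contexts to $N$ are exactly the members of $\F$. If the relations with characteristic function in $\F$ are closed under quantification over $R$, this model satisfies $(\exists^3)$.
\end{lem}
\begin{proof}
We define the set $D_\sigma$ of objects of type $\sigma$ together with a class of maps from contexts to $D_\sigma$, called \emph{plots}. Let $D_0=N$, with $\F$ as plots. Let $D_{\sigma\to\tau}$ consist of the maps $\Phi:D_\sigma\to D_\tau$ such that $\Phi\circ p$ is a plot for every plot $p$. A map $q:\Gamma\to D_{\sigma\to\tau}$ is a plot if $(u,v)\mapsto q(u)(p(v))$ is a plot for every plot $p:\Delta\to D_\sigma$.

Projections, diagonals, and constant maps are admissible, as are products of admissible maps. By induction on types, plots are closed under precomposition with admissible maps, and constant maps are plots. By induction on a typed $\lambda$-term $t(z_1,\dots,z_r)$, the map $u\mapsto t(p_1(u),\dots,p_r(u))$ is a well-defined plot whenever the $p_i$ are plots on $\Gamma$. For application, use the diagonal $\Gamma\to\Gamma\times\Gamma$. For abstraction, use the induction hypothesis on $\Gamma\times\Delta$; fixing $u$ shows that each value is an object. Thus we have an extensional type structure containing the combinators.

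The identity on $N$ is a plot. With (F1)--(F3), this shows that $D_1=R$ and that the plots into $R$ are the admissible maps. In particular, the identity on $R$ is a plot. Using (F3) again, the objects and plots of any type with arguments of types $0$ and $1$ are the curried members of $\F$. Hence successor, $\exists^2$, and $\mu$ are objects by (F1). So is the recursor $\mathbf R_0$, which is $\lambda$-definable from arithmetical maps. Quantifier-free induction holds since $D_1=R$, and $\ax{QF-AC}^{1,0}$ is witnessed using $\mu$. Under the final hypothesis, $\exists^3$ maps plots to plots and is therefore an object.
\end{proof}
The maps with arithmetical graph form a closed class. We call the resulting model the \emph{arithmetical model} over $(N,R)$. There, $\BOOT$ amounts to $\Sigma^1_1$-comprehension and $\QFAC$ to $\Sigma^1_1$-choice.

\begin{thm}\label{cons}
The second-order consequences of $\ACAo$ plus any item of Theorem \ref{equiv} are those of $\FIVE$. The second-order consequences of $\ACAo+\SUP$ are those of $\FULL$.
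\end{thm}
\begin{proof}
Over $\ACAo$, $\BOOT$ implies $\FIVE$. Conversely, $\FIVE$ proves $\Sigma^1_1$-choice \cite[\S V.8]{simpson}, so the arithmetical model over any model of $\FIVE$ satisfies $\BOOT+\QFAC$. Next, $\PROJ$ gives each second-order formula a characteristic functional, so $\PROJ+\QFAC$ implies $\FULL$. Conversely, over a model of $\FULL$, the maps with second-order definable graph form a closed class. The model from Lemma \ref{types} then satisfies $\PROJ+\QFAC$.
\end{proof}

\subsection{Open covers and induction}\label{ocsec}
We show that $\SIND$ cannot be omitted from item (e) of Theorem \ref{equiv}, nor from either conclusion of \cite[Theorem 2.2]{hard} for open-cover compactness. The link between saturation and $\Sigma^1_1$-choice used below is due to Barwise and Schlipf \cite{BS}.
\begin{thm}\label{weak}
Let $\SEP{tb}$ state that totally bounded metric spaces are separable, which implies $\SEP{oc}$.
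\begin{enumerate}
\item[(a)] $\ACAo+\SEP{tb}+\QFAC$ is $\Pi^1_2$-conservative over $\ACA$. In particular, it is conservative over Peano arithmetic and does not prove $\BOOT$.
\item[(b)] $\ACAo+\SEP{tb}$ does not prove $\FINAC$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $(N,X)$ satisfy Peano arithmetic, with induction extended to the predicate $X$. Let $R$ consist of the functions definable in $(N,X)$ with parameters, so that $(N,R)\models\ACA$. For standard $m\ge1$, the truth definition for $\Sigma_m$-formulas gives a sequence $(f^m_i)_{i\in N}$ in $R$ that lists all $\Sigma_m$-definable functions. Every member of $R$ occurs in one of these countably many lists.

We claim that \emph{if $N$ has uncountable cofinality, the arithmetical model over $(N,R)$ satisfies $\SEP{tb}$}. Let $(M,d)$ be totally bounded there. For each $k\in N$, some list contains a finite sequence in $M$ whose $2^{-k}$-balls cover $M$. A countable union of bounded subsets of $N$ is bounded, so one list $(f^m_i)_{i\in N}$ does this for cofinally many $k$. Those entries of the $f^m_i$ that lie in $M$ then form a dense sequence, and this sequence is in $R$.

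\smallskip

For (a), let $\theta$ be arithmetical and suppose $(\forall Y)\neg\theta(X_0,Y)$ holds in a model of $\ACA$ with first-order part $N_0$. Let $(N,X)$ be an $\aleph_1$-saturated elementary extension of $(N_0,X_0)$. That no definable $Y$ satisfies $\theta(X_0,Y)$ is a first-order scheme, so $(N,R)\models(\forall Y)\neg\theta(X,Y)$. By saturation, $N$ has uncountable cofinality, so the claim applies. To verify $\Sigma^1_1$-choice, suppose $(\forall n)(\exists f)\varphi(n,f)$ with $\varphi$ arithmetical. The definable sets $\{n:(\exists i)\varphi(n,f^m_i)\}$ cover $N$. By saturation, finitely many of them do. Taking the first witness in these finitely many lists gives a choice function in $R$. This proves conservation. Finally, $\ACAo+\BOOT$ proves $\FIVE$ and hence the consistency of Peano arithmetic.

\smallskip

For (b), let $N_0$ be a nonstandard model of Peano arithmetic in which every element is definable without parameters. Iterating the MacDowell--Specker theorem $\omega_1$ times gives an elementary end extension $N$ of uncountable cofinality; see \cite{KS} for both constructions. Take $X=\emptyset$ and fix a nonstandard $a\in N_0$. Let the arithmetical formula $\varphi(n,f)$ say that $n>a$, or that $f$ codes a pair $(m,S)$ where
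\begin{itemize}
\item $S$ obeys Tarski's satisfaction clauses for all formulas with code $\le m$, and
\item according to $S$, one of these formulas defines $n$.
\end{itemize}
Every $n\le a$ lies in $N_0$, so $(N,R)\models(\forall n)(\exists f)\varphi(n,f)$. In any such pair from $R$, the number $m$ is standard, by the undefinability of truth. If $R$ contained a sequence of witnesses $(m_n,S_n)_{n\le a}$, then $\max_{n\le a}m_n$ would be attained and hence standard. Finitely many formulas would then define the infinitely many $n\le a$, which is absurd.
\end{proof}
In conclusion, $\ACAo$ suffices for Sanders' theorem and its converse for three notions of compactness. For the fourth, $\SIND$ is precisely what must be added.

\section{Spaces without an equivalence relation}\label{strict}
\subsection{Introduction}
The space $M_G$ identifies all reals in a fibre of $G$. We now forbid this and study $\SEP{str}$. By Lemma \ref{weakest}, our upper bounds and independence results cover all four notions of compactness.

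The principle $\SEP{str}$ is far from trivial, as it implies $\open$ over $\ACAo$. Indeed, up to a homeomorphism, an open $O\subset\R$ is a subset of $(0,1)$. Use $\exists^2$ to give each real a canonical representation. Then $[0,1]\setminus O$ is strict and sequentially compact. Given a dense sequence in it, $O$ is the union of the rational open subintervals of $(0,1)$ that miss this sequence. We note that $\Z_2^\omega+\QFAC$ does not prove $\open$; see \cite{NS} and \cite[\S1.2]{ST}.

Both proofs below rest on one observation. In a strict space, the limit of a Cauchy sequence is a \emph{unique real}, and can thus be much simpler to define than the terms of the sequence.

\subsection{Transfinite recursion}
In this section, we prove the following theorem.
\begin{thm}\label{atr}
The second-order consequences of $\ACAo+\SEP{str}$, with or without $\QFAC$, are those of $\ATR$.
\end{thm}
We use the following facts, all provable in $\ATR$.
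\begin{enumerate}
\item[(S1)] Open determinacy and $\Sigma^1_1$-choice hold \cite[\S V.8]{simpson}. By the latter, $\Sigma^1_1$- and $\Pi^1_1$-formulas are closed under number quantifiers.
\item[(S2)] No $\Sigma^1_1$-formula, with parameters, defines well-foundedness \cite[V.1.9]{simpson}.
\item[(S3)] If $z$ is $\Delta^1_1$ in $Y$, it is hyperarithmetical in $Y$, written $z\le_HY$. The $\Pi^1_1$-formulas are closed under $(\exists z\le_HY)$ \cite[\S VIII.3]{simpson}.
\item[(S4)] For each $Y$, some countable coded $\omega$-model of $\ACA$ contains all $z\le_HY$ \cite[\S VIII.4]{simpson}.
\end{enumerate}
For non-empty trees $S,T\subset\N^{<\N}$, write $S\preceq T$ if some map $S\to T$ preserves proper extension. This relation is $\Sigma^1_1$, and it implies that $T$ has a path if $S$ does. Part (b) of the next lemma is a form of the first reflection theorem \cite[35.10]{kechris}.
\begin{lem}[$\ATR$]\label{refl}~
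\begin{enumerate}
\item[(a)] For non-empty trees $S,T$, we have $S\preceq T$ or $T\preceq S$.
\item[(b)] Let $P$ be a $\Pi^1_1$-class of numbers and let $\Psi(Z)$ be $\Pi^1_1$. If $\Psi(Z)$ holds for all sets $Z\supseteq P$, then it holds for some set $Z\subseteq P$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), let players I and II alternately extend a node of $S$ and a node of $T$ by one number. The first to leave their tree loses, and II wins if neither does. This game is open. A winning strategy for II gives $S\preceq T$, and one for I gives $T\preceq S$.

For (b), take trees $T_n$ that are well-founded exactly for $n\in P$. Call $Z$ an \emph{$S$-guess} if $T_n\preceq S$ for $n\in Z$ and $S\preceq T_n$ for $n\notin Z$. By (a) and $\Sigma^1_1$-choice, an $S$-guess exists for each $S$. Every $S$-guess is contained in $P$ if $S$ is well-founded, and contains $P$ otherwise. If (b) failed, $S$ would be well-founded if and only if some $S$-guess satisfies $\neg\Psi$. This contradicts (S2).
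\end{proof}
Applied to $\Psi(Z)\equiv(\forall k)(\exists n)((k,n)\in Z)$, part (b) gives numerical choice for $\Pi^1_1$-formulas, as also proved in \cite[\S2.2]{ST}. The first step of the next proof adapts Harrington's proof of Silver's theorem, in the style of \cite[\S VI.3]{simpson}.

\begin{lem}[$\ATR$]\label{arith}
Let $M$ and the graph of $d$ be given by arithmetical formulas with parameter $X$. If $(M,d)$ is a strict and sequentially compact metric space, it is separable.
\end{lem}
\begin{proof}
By a \emph{$\Sigma^1_1$-set} we mean a class defined by a $\Sigma^1_1$-formula whose only set parameter is $X$. Using a universal formula, let $A_e$ be the $e$-th $\Sigma^1_1$-subset of $M$. Put
\[
F_{k,e}=\{x\in M:(\exists y\in A_e)(d(x,y)>2^{-k})\}.
\]
By the normal form theorem, there are non-empty trees $T_e(x)$ and $S_{k,e}(x)$, uniformly recursive in $x\oplus X$, that have a path exactly if $x\in A_e$ and $x\in F_{k,e}$, respectively. Define the $\Sigma^1_1$-sets
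\[
B^+_{k,e}=\{x\in M:S_{k,e}(x)\preceq T_e(x)\},\qquad B^-_{k,e}=\{x\in M:T_e(x)\preceq S_{k,e}(x)\}.
\]
Their union is $M$ by Lemma \ref{refl}. Call $(k,e)$ \emph{good} if $\diam B^+_{k,e}\le2^{1-k}$, which is a $\Pi^1_1$-condition. Already $\ACA$ proves:
\begin{equation}\label{dagger}
\text{if $A_e\neq\emptyset$ and $\diam A_e\le2^{-k}$, then $(k,e)$ is good and $A_e\cap B^-_{k,e}=\emptyset$.}
\end{equation}
Indeed, $A_e$ and $F_{k,e}$ are then disjoint. As $\preceq$ transfers paths, $B^-_{k,e}$ misses $A_e$ and $B^+_{k,e}$ misses $F_{k,e}$. So $B^+_{k,e}$ lies within $2^{-k}$ of any fixed point of $A_e$.

\smallskip

\emph{Step 1: for all $k$, each $x\in M$ lies in a $\Sigma^1_1$-set of diameter at most $2^{1-k}$.}
Put $\eps=2^{-k}$. Let $U$ consist of those $x\in M$ such that for every $e$, either $(k,e)$ is not good or $x\in B^-_{k,e}$. It suffices to show $U=\emptyset$. We write $U$ as a $\Sigma^1_1$-set by collecting the witnesses for all $e$ in one sequence. If $U\ne\emptyset$, take a countable coded $\omega$-model $\MM$ of $\ACA$ containing $X$, a point of $U$, and its witnesses. By \eqref{dagger} in $\MM$, it is true in $\MM$ that every non-empty $\Sigma^1_1$-subset of $U$ has diameter $>\eps$.

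For $n=1,2$, let $\mathbb P_n$ consist of the indices of $\Sigma^1_1$-subsets of $M^n$ that are non-empty in $\MM$, ordered by inclusion in $\MM$. These countable orders are arithmetical in the code of $\MM$. Fix a second countable coded $\omega$-model of $\ACA$ containing that code, and call a filter \emph{generic} if it meets all dense sets in it. We use three standard properties of this Gandy forcing.
\begin{itemize}
\item A generic filter on $\mathbb P_n$ determines an $n$-tuple that belongs to all its members. Indeed, by density it fixes ever longer initial segments of the tuple and of a witness for any given member.
\item If $((x,x'),y)$ is generic for $\mathbb P_2\times\mathbb P_1$, then $(x,y)$ and $(x',y)$ are generic for $\mathbb P_1\times\mathbb P_1$, via the projected filters. Indeed, each condition below the projection of a condition $B'$ is the projection of a condition below $B'$.
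\item An arithmetical statement that holds of a generic pair is forced by a condition in its filter.
\end{itemize}
We claim that $d(x,y)>\eps/2$ for every generic pair below $(U,U)$. Otherwise, some $(B,C)$ below $(U,U)$ forces $d(x,y)\le\eps/2$. The set $B'=\{(x,x')\in B\times B:d(x,x')>\eps\}$ is non-empty in $\MM$. A generic $((x,x'),y)$ below $(B',C)$ then has $d(x,x')>\eps$ and $d(x,y),d(x',y)\le\eps/2$, which is impossible.

Now take a generic filter for the finite-support product of countably many copies of $\mathbb P_1$ below $U$. By the claim, it yields an infinite $\eps/2$-separated sequence in $M$, contradicting compactness.

\smallskip

\emph{Step 2: there is a sequence of finite sets $E_k$ such that $(k,e)$ is good for $e\in E_k$, and $M=\bigcup_{e\in E_k}B^+_{k,e}$.}
Given $x\in M$ and $k$, Step 1 provides a $\Sigma^1_1$-set of diameter at most $2^{-k-1}$ containing $x$. Its open $2^{-k-2}$-neighbourhood is a set $A_e$ of diameter at most $2^{-k}$. By \eqref{dagger}, the $\Pi^1_1$-statement
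\begin{equation}\label{local}
(\forall k)(\forall x\in M)(\exists e)\big[(k,e)\in Z\wedge B(x,2^{-k-2})\cap B^-_{k,e}=\emptyset\big]
\end{equation}
therefore holds whenever $Z$ contains all good pairs. By Lemma \ref{refl}, it holds for some set $Z$ of good pairs.

For each $k$ there is $n$ such that no $y\in M$ lies in all $B^-_{k,e}$ with $e\le n$ and $(k,e)\in Z$. Otherwise, $\Sigma^1_1$-choice gives counterexamples $(y_n)_{n\in\N}$, and \eqref{local} fails at the limit of a sub-sequence. This property of $(k,n)$ is $\Pi^1_1$, so numerical choice provides a suitable function $k\mapsto n_k$. Put $E_k=\{e\le n_k:(k,e)\in Z\}$.

\smallskip

\emph{Step 3: a dense sequence.}
Put $K=\prod_kE_k$. Let $P$ be the $\Pi^1_1$-class of finite sequences $\sigma$ such that no $y\in M$ lies in all $B^+_{k,\sigma(k)}$ for $k<|\sigma|$. Suppose $p\in K$ has no initial segment in $P$. Choose $y_n\in\bigcap_{k\le n}B^+_{k,p(k)}$. This is a Cauchy sequence, and its limit $z\in M$ satisfies
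\begin{equation}\label{lim}
(\forall k)(\forall y\in B^+_{k,p(k)})(d(z,y)\le2^{1-k}).
\end{equation}
Any $z'\in M$ with $(\forall k)(\exists y\in B^+_{k,p(k)})(d(z',y)\le2^{1-k})$ has distance $0$ from $z$. By \emph{strictness}, $z$ is the only real with this $\Sigma^1_1$-property. Hence $z$ is $\Delta^1_1$ in $p\oplus X$. By (S3), the following statement is $\Pi^1_1$ and true for all $Z'\supseteq P$:
\begin{quote}
for each $p\in K$ without initial segment in $Z'$, some $z\le_Hp\oplus X$ lies in $M$ and satisfies \eqref{lim}.
\end{quote}
By Lemma \ref{refl}, it is true for some set $Z'\subseteq P$. Those $p\in K$ without initial segment in $Z'$ are the paths of a bounded tree. By $\ACA$, there is a sequence $(p_n)_{n\in\N}$ of such paths that is dense among them. By (S4), some countable coded $\omega$-model $\MM'$ contains all $z$ that are hyperarithmetical in some $p_n\oplus X$.

We show that $M\cap\MM'$ is dense. Given $x\in M$, use $\Sigma^1_1$-choice to find $p\in K$ with $x\in B^+_{k,p(k)}$ for all $k$. As $Z'\subseteq P$, no initial segment of $p$ is in $Z'$. For each $k$, there is thus $n$ with $p_n(k)=p(k)$. The point $z\in M\cap\MM'$ satisfying \eqref{lim} for $p_n$ has $d(z,x)\le2^{1-k}$.
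\end{proof}

\begin{proof}[Proof of Theorem \ref{atr}]
By Lemma \ref{arith} and (S1), the arithmetical model over any model of $\ATR$ satisfies $\SEP{str}+\QFAC$. Conversely, assume $\SEP{str}$ and let $(T_n)_{n\in\N}$ be trees with at most one path each. Let $M$ consist of $00\dots$ and all $\langle n+1\rangle*f$ with $f$ a path of $T_n$. Use the metric $d_G$ for $G(x)=x(0)$. This space is strict, and compact by the proof of Lemma \ref{MG} and by Lemma \ref{weakest}. A dense sequence lists all the paths, so $\{n:T_n\text{ has a path}\}$ exists. This implies $\ATR$ by \cite[V.5.2]{simpson}.
\end{proof}

\subsection{Projection and countable choice}
We show that for strict spaces, both conclusions of Sanders' theorem fail over very strong base theories. Recall that $\Z_2^\Omega$ proves $\BOOT$.
\begin{thm}\label{indep}
The following theories have models with standard natural numbers.
\begin{enumerate}
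\item[(a)] $\Z_2^\Omega+\SEP{str}+\neg\QFAC$.
\item[(b)] $\Z_2^\omega+\SEP{str}+\QFAC+\neg\BOOT$.
\end{enumerate}
\end{thm}
One construction yields both models. Let $V$ be a countable transitive model of a sufficiently large finite fragment of $\ax{ZFC}$, and write $\omega_1$ for $\omega_1^V$. Put $\kappa=\omega$ for (a) and $\kappa=\omega_1$ for (b). Let $c:\kappa\times\omega_1\to2$ be generic over $V$ for the forcing with finite partial functions. This forcing is ccc, and so preserves $\omega_1$; see \cite[Ch.\ VII--VIII]{kunen}. For $\alpha<\kappa$, put
\[\textstyle
I_\alpha=\alpha\times\omega_1,\qquad W_\alpha=V[c\res I_\alpha],\qquad R_\alpha=\N^\N\cap W_\alpha,\qquad R=\bigcup_{\alpha<\kappa}R_\alpha.
\]
If $\kappa=\omega_1$, then $R$ contains all reals of $V[c]$. For $u$ in a context, let $\|u\|$ be the least $\alpha$ such that all reals in $u$ lie in $R_\alpha$. Every successor ordinal below $\kappa$ is of the form $\|x\|$.

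A set is \emph{$\alpha$-definable} if it is ordinal definable in $V[c]$ from $(R_\beta)_{\beta<\kappa}$ and a parameter in $W_\alpha$. Changing finitely many bits of $c$ gives another generic with the same $V[c]$ and the same sequence $(R_\beta)_{\beta<\kappa}$. The same holds for permuting $\kappa\times\omega_1$ by a map in $V$ that preserves first coordinates. We use the following familiar zero-one law.
\begin{enumerate}
\item[(Z)] Let $A$ be a subset of a set in $W_\alpha$, defined in $V[c]$ from $c$ and parameters in $W_\alpha$. If the definition yields the same set after any finite change of $c$ outside $I_\alpha$, then $A\in W_\alpha$. This applies in particular if $A$ is $\alpha$-definable.
\end{enumerate}
Indeed, every condition outside $I_\alpha$ is contained in such a finite change of $c$. Hence $a\in A$ if and only if some condition forces this over $W_\alpha$.

Next, we fix an injection $e:\kappa\to\omega$ whose proper initial segments are in $V$. For $\kappa=\omega$, it is the identity. For $\kappa=\omega_1$, it is given by the next lemma, which is inspired by Hutchinson's elementary extensions without a least new countable ordinal \cite{hutch}. Let $T\in V$ be a tree of injections from countable ordinals to $\omega$, closed under initial segments, such that each level $\beta<\omega_1$ is countable and non-empty in $V$ \cite[II.5.9]{kunen}.
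\begin{lem}\label{branch}
There is $e:\omega_1\to\omega$ with all proper initial segments in $T$ and with the following property. If $(D_n)_{n\in\omega}\in V[c]$ is a sequence of upward closed subsets of $T$, each containing an initial segment of $e$, then one initial segment of $e$ lies in all $D_n$.
\end{lem}
\begin{proof}
Call $S\subset T$ \emph{large} if it is in $V[c]$, downward closed, and uncountable in $V[c]$. A large set meets every level. It can be shrunk to a large set in two ways.
\begin{itemize}
\item Given $\beta<\omega_1$, choose a node of level $\beta$ with uncountably many extensions in $S$, and keep only the nodes comparable with it.
\item Given $(D_n)_{n\in\omega}$, pass to $S\setminus D_n$ if this is large for some $n$. Otherwise keep $S$; in this case, all nodes of $S$ of sufficiently high level lie in $\bigcap_nD_n$.
\end{itemize}
As $V[c]$ is countable, we can perform all these tasks along one sequence $T=S_0\supseteq S_1\supseteq\cdots$, built outside $V[c]$. Then $\bigcap_jS_j$ is downward closed and has exactly one node on each level. Let $e$ be its union. If $e$ has an initial segment in each $D_n$, then we cannot have passed to any $S\setminus D_n$, so the other case occurred.
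\end{proof}

Let $\F$ consist of all maps from contexts over $(\omega,R)$ to $\omega$ of the form
\begin{equation}\label{class}
F(u)=H\big(u,e\res(\|u\|+1)\big),
\end{equation}
where $H$ is $\alpha$-definable for some $\alpha<\kappa$. We then say that $F$ has \emph{support} $\alpha$. Since $e\res(\gamma+1)\in V$, we have:
\begin{equation}\label{loc}
\text{if $F$ has support $\alpha$ and $\gamma<\kappa$, then $F\res\{u:\|u\|\le\gamma\}$ is $\alpha$-definable.}
\end{equation}
The class $\F$ is closed. Indeed, (F1) is clear. By \eqref{loc} and (Z), $\lambda n.F(u,n)$ lies in $R_{\max(\alpha,\|u\|)}$, which gives (F2). If $F$ and the components of an admissible $h$ have support $\alpha$, it follows that $\|h(u)\|\le\max(\alpha,\|u\|)$. So the part of $e$ needed to evaluate $F(h(u))$ is an initial segment of $e\res(\|u\|+1)$ or of the parameter $e\res(\alpha+1)\in V$. This gives (F3).

Let $\mathfrak M_\kappa$ be the model provided by Lemma \ref{types}. It satisfies $\Z_2^\omega$, as the functionals $\ax{S}_k^2$ of $(\omega,R)$ are $0$-definable.

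\begin{lem}\label{homog}
The model $\mathfrak M_\kappa$ satisfies $\SEP{str}$.
\end{lem}
\begin{proof}
Let $(M,d)$ be strict and sequentially compact in $\mathfrak M_\kappa$, where $M$ and $d$ have support $\alpha$. By \eqref{loc} and (Z), the metric space $M\cap R_\alpha$ belongs to $W_\alpha$. There, choose a maximal $2^{-k}$-separated subset for each $k$. These sets are finite, since any sequence of reals in $W_\alpha$ belongs to $\mathfrak M_\kappa$. So $\mathfrak M_\kappa$ has a sequence that is dense in $M\cap R_\alpha$, and it suffices to prove that $M\cap R_\alpha$ is dense in $M$. Fix $x\in M$, say $x\in R_\beta$ with $\beta>\alpha$.

\smallskip

First of all, we make independent copies of $x$. By the ccc, there is a set $A\subset I_\beta\setminus I_\alpha$, countable in $V$, with $x\in W_\alpha[c\res A]$. Let $Q$ be the forcing of finite partial functions $A\to2$, and let $\tau\in W_\alpha$ be a $Q$-name for a real with $x=\tau[c\res A]$. In $V$, choose pairwise disjoint $A_i\subset I_\beta\setminus I_\alpha$ for $i\in\omega$ and bijections $h_i:A\to A_i$ preserving first coordinates, with $h_0$ the identity. Put $g_i=c\circ h_i$ and $x_i=\tau[g_i]$. These sequences are in $W_\beta$, and $x_0=x$. By genericity, each $q\in Q$ is contained in infinitely many $g_i$. We have the following exchange property.
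\begin{enumerate}
\item[(E)] If $i\ne j$ and an $\alpha$-definable relation holds of $(x_i,x_j)$, there are conditions $r\subset g_i$ and $s\subset g_j$ such that it holds of $(x_{i'},x_{j'})$ whenever $i'\ne j'$, $r\subset g_{i'}$, and $s\subset g_{j'}$.
\end{enumerate}
To see this, let $u\subset c$ force the relation over $W_\alpha$, and put $r=u\circ h_i$ and $s=u\circ h_j$. Given $i',j'$, permute the blocks $A_l$ so that $g_{i'},g_{j'}$ move to positions $i,j$. Then change finitely many bits outside $I_\alpha\cup A_i\cup A_j$ so that the resulting generic contains $u$. The relation is defined in the same way from this generic, which proves (E).

By \eqref{loc}, we may apply (E) to $M$ and $d$ restricted to $R_\beta$. In particular, there is a condition $p\subset g_0$ such that $x_i\in M$ whenever $p\subset g_i$.

\smallskip

Secondly, call $q\supseteq p$ \emph{$k$-small} if $d(x_i,x_j)\le2^{-k}$ whenever $q\subset g_i$ and $q\subset g_j$. By (E), if there is a counterexample $(i,j)$, there are counterexamples with both indices arbitrarily large. A finite change of $c$ affects only finitely many $g_i$. Hence, by (Z), the set $\{(q,k):q\text{ is $k$-small}\}$ belongs to $W_\alpha$.

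We claim that the $k$-small conditions are dense below $p$. Suppose $q\supseteq p$ has no $k$-small extension. By (E), each $q'\supseteq q$ then has extensions $r,s$ such that $d(x_i,x_j)>2^{-k}$ whenever $i\ne j$, $r\subset g_i$, and $s\subset g_j$. The distances $d(x_i,x_j)$ form a double sequence in $W_\beta$, by \eqref{loc} and (Z). Working in $W_\beta$, split $q$ in this way into $r_0,s_0$, then split $s_0$ into $r_1,s_1$, and so on. Choose distinct $i_n$ with $r_n\subset g_{i_n}$. For $n<m$ we have $s_n\subseteq r_m$, so $(x_{i_n})_{n\in\omega}$ is $2^{-k}$-separated. This sequence is in $\mathfrak M_\kappa$, contradicting compactness.

\smallskip

Finally, fix $k$. As $g_0$ is generic over $W_\alpha$, there is a $k$-small $q_0\subset g_0$. In $W_\alpha$, choose $q_0\subseteq q_1\subseteq\cdots$ such that $q_n$ is $(k+n)$-small. Let $j_n$ be least with $q_n\subset g_{j_n}$. Then $(x_{j_n})_{n\in\omega}\in W_\beta$ is a Cauchy sequence, so it has a limit $z\in M$. We have $d(z,x_i)\le2^{-k-n}$ whenever $q_n\subset g_i$, and in particular $d(z,x)\le2^{-k}$.

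Take $\gamma\ge\beta$ with $z\in R_\gamma$. By \emph{strictness}, $z$ is the only real in $M\cap R_\gamma$ such that
\[
\text{for each $n$, for all but finitely many $i$:}\quad q_n\subset g_i\ \to\ d(z,x_i)\le2^{-k-n}.
\]
By \eqref{loc}, this defines $z$ from $c$ and parameters in $W_\alpha$, in a way that is unaffected by finite changes of $c$. By (Z), $z\in R_\alpha$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
Both models satisfy $\Z_2^\omega+\SEP{str}$. In both, $\|\cdot\|$ is bounded below $\kappa$ on every sequence, as the latter is coded by a real in some $R_\alpha$.

For (a), we have $e\in V$, so $\F$ consists of all maps that are $\alpha$-definable for some $\alpha$. The associated relations are closed under quantification over $R$, so $(\exists^3)$ holds. The functional $x\mapsto\|x\|$ is in $\F$ and attains every natural number. As it is bounded on sequences, $\QFAC$ fails.

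For (b), suppose $(\forall n)(\exists x)(Y(x,n)=0)$, where $Y$ is given by $H$ as in \eqref{class}. The sets
\[
D_n=\big\{t\in T:(\exists x\in R)\big[\|x\|\in\operatorname{dom}(t)\wedge H(x,n,t\res(\|x\|+1))=0\big]\big\}
\]
are upward closed, form a sequence in $V[c]$, and each contains an initial segment of $e$. By Lemma \ref{branch}, one $t\subset e$ lies in all of them. In $V[c]$, choose witnesses $x_n$ for $t\in D_n$. This sequence is coded in $R$, and $Y(x_n,n)=0$ for all $n$. Thus $\QFAC$ holds.

Now, $G(x)=e(\|x\|)$ is in $\F$. As $e$ is injective, $\|\cdot\|$ would be unbounded in $\omega_1$ on any sequence attaining all values of $G$. Hence $\WIT$ fails, and therefore so does $\BOOT$.
\end{proof}

Since $\SEP{str}$ implies $\open$, we obtain the following strong form of the conjecture of Normann and Sanders.
\begin{cor}\label{opencor}
$\Z_2^\omega+\QFAC+\open$ plus full induction does not prove $\BOOT$.
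\end{cor}
Comparing second-order consequences cannot separate $\open$ from $\BOOT$ over $\Z_2^\omega+\QFAC$. Indeed, this system proves $\FULL$, while its extension by $\BOOT$ is contained in $\ACAo+\PROJ+\QFAC$, which is conservative over $\FULL$ by Theorems \ref{sup} and \ref{cons}.

In conclusion, coding sequentially compact metric spaces is exactly as hard as $\BOOT+\QFAC$. Neither axiom is necessary when each point has only one name, and the second-order strength that remains is that of $\ATR$.

\end{document}
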